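\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{O}}

\title[Quantitative uniqueness for Brownian transport]{Sharp quantitative uniqueness in the Monge transport problem for Brownian martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghoussoub, Kim and Palmer proved that, between two continuous densities in dimension $d\ge2$, a unique Brownian stopping time minimizes $\E|B_0-B_\tau|$, and that it is a hitting time apart from a randomization at time zero. Under the same hypotheses we bound the distance from an arbitrary embedding to the optimal one in terms of its excess cost. For Lipschitz densities the bound is the square root of the excess, and there is no pair of distinct continuous densities for which this exponent can be improved. We also prove H\"older dependence of the optimal stopping time on the marginals, and estimates that require no regularity of the target.
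\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The transport problem of Monge, in the relaxed form due to Kantorovich, consists in minimizing $\E[c(X,Y)]$ over pairs of random vectors with prescribed laws $\mu$ and $\nu$. When the minimizer is unique, one may ask how close to it a competitor of nearly minimal cost must be, and how it depends on the marginals. For the quadratic cost these questions have been studied by Ambrosio and Gigli \cite{Gigli}, Li and Nochetto \cite{LN}, Delalande and M\'erigot \cite{DM}, and recently in \cite{Ford,Ruan,WW}. For Monge's own cost $|x-y|$, optimal couplings are in general not unique.

{\it The martingale transport problem} adds the constraint $\E[Y|X]=X$. On the line, the distance cost was treated by Hobson and Klimmek \cite{HK} and by Beiglb\"ock and Juillet \cite{BJ}. In higher dimensions even the optimal value can be discontinuous in the marginals \cite{BrJ}. Mattesini and Wiesel \cite{MW} obtain H\"older estimates for the value under nondegeneracy assumptions.

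This paper concerns {\it the Brownian martingale transport problem} for the distance cost in $\R^d$, $d\ge2$:
\begin{equation}\label{eq:primal}
\cP(\mu,\nu)=\inf\big\{\E|B_0-B_\tau|;\ \tau\in\T(\mu,\nu)\big\}.
\end{equation}
Here $B$ is a Brownian motion and $\T(\mu,\nu)$ is the set of {\em embeddings}, that is, of possibly randomized stopping times with $B_0\sim\mu$, $B_\tau\sim\nu$ and $\E\tau<\infty$. For compactly supported marginals, this set is nonempty exactly when they are in subharmonic order, written $\mu\prec_{SH}\nu$; see \cite{GKL}.

Problem \eqref{eq:primal} is an optimal Skorokhod embedding problem in the sense of Beiglb\"ock, Cox and Huesmann \cite{BCH}. Ghoussoub, Kim and Lim \cite{GKL} studied it for radial marginals. Ghoussoub, Kim and Palmer \cite[Theorem 7.2]{GKP} proved that it has a unique solution $\tau^*$ whenever $\mu$ and $\nu$ have compactly supported continuous densities. This solution {\em keeps the common mass at rest}, meaning that the law of $B_0$ on $\{\tau^*=0\}$ is $\mu\wedge\nu$. On $\{\tau^*>0\}$ it is the hitting time
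\begin{equation}\label{eq:eta}
\eta=\inf\{t>0;\ (B_0,B_t)\in R\}
\end{equation}
of a barrier $R$. The same authors extended their method to other processes and costs in \cite{GKP2}. These arguments concern exact optimizers, and give no information on an embedding with a positive {\em excess}
\[
\eps(\tau)=\E|B_0-B_\tau|-\cP(\mu,\nu).
\]

We compare such an embedding with $\tau^*$ in two ways. The first is pathwise, through
\[
\E|\tau-\tau^*|=\tfrac1d\,\E|B_\tau-B_{\tau^*}|^2 .
\]
The second is a Kantorovich distance between occupation measures,
\begin{equation}\label{eq:dist}
\dd(\tau,\sigma)=\sup_\varphi\Big|\E\int_0^\tau\varphi(B_0,B_t)\,dt-\E\int_0^\sigma\varphi(B_0,B_t)\,dt\Big|,
\end{equation}
where $\varphi$ ranges over the continuous functions with values in $[0,1]$ that are $1$-Lipschitz in the first variable. Clearly $\dd(\tau,\sigma)\le\E|\tau-\sigma|$. For embeddings with the same initial law, It\^o's formula shows that $\dd$ controls the difference between the laws of $(B_0,B_\tau)$ and $(B_0,B_\sigma)$, tested against $C^3$ functions.

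\begin{theorem*}[see Theorems \ref{thm:main} and \ref{thm:everypair}]
Let $d\ge2$, and let $\mu\prec_{SH}\nu$ have continuous densities $f$ and $g$ supported in an open ball of diameter one. Let $\omega$ be a concave modulus of continuity of $(f-g)^+$. Then every $\tau\in\T(\mu,\nu)$ satisfies
\begin{equation}\label{eq:intro}
\dd(\tau,\tau^*)\le C\inf_{h>0}\Big\{\frac{\eps(\tau)}h+\omega(h)\Big\},
\end{equation}
where $C$ depends only on $d$. If $\tau$ keeps the common mass at rest, the same bound holds for $\E\big[|\tau-\eta|;\,\tau>0\big]$. In particular, if $f-g$ is $L$-Lipschitz, then
\[
\E|B_0-B_\tau|\ \ge\ \cP(\mu,\nu)+\frac{c_d}{L}\,\dd(\tau,\tau^*)^2\qquad\text{for all }\tau\in\T(\mu,\nu).
\]
There is no pair $\mu\neq\nu$ with continuous densities for which the exponent $2$ can be lowered.
\end{theorem*}

The uniqueness statement of \cite{GKP} corresponds to $\eps(\tau)=0$. Our proof also covers singular targets, as long as $(\nu-\mu)^+$ does not charge the open set where the density of $(\mu-\nu)^+$ is positive. In that class the pathwise bound is optimal for every modulus $\omega$ (Theorem \ref{thm:examples}). The same method bounds the dependence of $\eta$ on the marginals in total variation, with exponent $1/2$ in the Lipschitz case (Theorem \ref{thm:marginals}).

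The starting point is the stochastic twist condition of \cite{GKP}. For the distance cost it holds because $\nabla_x|x-y|$ is a unit vector, an observation whose use for Brownian martingales is credited there to T.~Lim. We show that it holds with a {\em linear} lower bound in the expected running time. Given two stopping times, we then exchange them on a suitable event so as to separate the expected gradients of the cost as much as possible. This forces a large second difference of the dual value function in its first variable, and a summation by parts shows that such second differences are small on average. No dual optimizer is needed. A balance between an excess divided by $h$ and a measure of nondifferentiability at scale $h$ also appears in deterministic transport; see \cite[Theorem 1]{Ruan}.

\begin{remark}\label{rem:open}\normalfont
Suppose only that $\mu$ has a bounded density, with $\nu$ arbitrary. Theorem \ref{thm:rough} gives a pathwise estimate on the paths that travel a distance $\delta$ before stopping. Its rate is $\sqrt{\eps/\delta}$ for $d\ge3$. In the plane the rate is logarithmic, and this cannot be improved. The same theorem bounds $\dd(\tau,\tau^*)$ uniformly in $\nu$ and without a cut-off, but only at a logarithmic rate (doubly logarithmic in the plane). We have neither proved nor disproved that $\dd(\tau,\tau^*)\le C\sqrt{\eps(\tau)}$ in this generality.
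\end{remark}

The paper is organized as follows. Section \ref{sec:dual} recalls the duality of \cite{GKP}. Section \ref{sec:twist} contains the quantitative twist condition and the resulting comparison of two stopping times. Section \ref{sec:barrier} treats the common mass and constructs the barrier. The main theorem is proved in Section \ref{sec:main}, arbitrary targets are considered in Section \ref{sec:rough}, and Section \ref{sec:sharp} deals with sharpness.

\section{The dual principle and the defect of a stopping time}\label{sec:dual}

Throughout, $d\ge2$ and $O$ is the open ball of diameter one centered at the origin. The marginals $\mu\prec_{SH}\nu$ have compact support in $O$; any compactly supported pair reduces to this case by translation and Brownian scaling. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.

The process $B$ is a Brownian motion for a filtration $(\F_t)$ satisfying the usual conditions. We may enlarge $\F_0$ by independent random variables. We write $B^y$ for the motion started at $y$, $\tau_O$ for the exit time from $O$, and
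\[
X=B_0,\qquad Z_t=B_t-X,\qquad T_\delta=\inf\{t;\ |Z_t|=\delta\},\qquad \hat z=z/|z|.
\]
Points are polar, so $Z_t\ne0$ for all $t>0$ almost surely. Every embedding satisfies $\tau\le\tau_O$, because $B_{t\wedge\tau}=\E[B_\tau|\F_t]$ stays in the convex hull of the support of $\nu$. We shall often use that $|Z_t|\le1$ for $t\le\tau_O$, and that $\E[\tau_O-\tau|\F_\tau]\le1$ for $\tau\le\tau_O$.

It is convenient to allow initial laws of mass less than one, in which case $\PP$ has the same mass. This applies in particular to the pair
\[
\mu^+=\mu-\mu\wedge\nu,\qquad \nu^+=\nu-\mu\wedge\nu .
\]

For $\psi\in C(\Ob)$, $x\in\R^d$ and $y\in\Ob$, define the value function
\[
J_\psi(x,y)=\sup_{\xi\le\tau_O}\E\big[\psi(B^y_\xi)-|x-B^y_\xi|\big].
\]
It is $1$-Lipschitz in $x$. By the classical theory of optimal stopping, $J_\psi(x,\cdot)$ is continuous and is the least superharmonic majorant of $\psi-|x-\cdot|$. The supremum is attained at the first time these two functions agree. We denote by $\psi^{SH}$ the least superharmonic majorant of $\psi$, which is also continuous, and put
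\[
D(\psi)=\int\psi\,d\nu-\int J_\psi(x,x)\,\mu(dx).
\]
The next statement is \cite[Theorem 2.1 and Proposition 4.6]{GKP}; the proof of Theorem 2.1 there shows that continuous potentials suffice.

\begin{theorem}[Ghoussoub--Kim--Palmer]\label{thm:dual}
The infimum in \eqref{eq:primal} is attained, and $\cP(\mu,\nu)=\sup\{D(\psi);\ \psi\in C(\Ob)\}$. Moreover, $J_{\psi-\psi^{SH}}(x,y)=J_\psi(x,y)-\psi^{SH}(y)$ on $\Ob\times\Ob$ for every $\psi\in C(\Ob)$.
\end{theorem}

The following normalization appears in greater generality in \cite{GKP2}.

\begin{lemma}\label{lem:bounded}
The supremum in Theorem \ref{thm:dual} may be restricted to $-1\le\psi\le0$. For such $\psi$ we have $-1\le J_\psi(x,x)\le0$.
\end{lemma}

\begin{proof}
Since $\int\psi^{SH}d\nu\le\int\psi^{SH}d\mu$, replacing $\psi$ by $\psi-\psi^{SH}$ does not decrease $D$. So we may assume that $\psi\le0$, with equality on $\partial O$. Taking $\xi=\tau_O$ gives $J_\psi\ge-1$ on $\Ob\times\Ob$. Hence $\max(\psi,-1)-|x-\cdot|\le J_\psi(x,\cdot)$ for $x\in\Ob$, and replacing $\psi$ by $\max(\psi,-1)$ leaves $J_\psi$ unchanged on $\Ob\times\Ob$. The last assertion follows from $\psi(x)\le J_\psi(x,x)\le\sup\psi$.
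\end{proof}

Given $\psi$, put $N_t=\psi(B_t)-|Z_t|$. The {\em defect} of a stopping time $\tau\le\tau_O$, which need not be an embedding, is
\[
\cE_\psi(\tau)=\E\big[J_\psi(X,X)-N_\tau\big].
\]
The integrand has nonnegative conditional expectation given $\F_0$. Thus the defect is nonnegative, and it can only decrease when $\PP$ is restricted to an event of $\F_0$. For $\tau\in\T(\mu,\nu)$,
\begin{equation}\label{eq:defect}
\cE_\psi(\tau)=\eps(\tau)+\cP(\mu,\nu)-D(\psi),
\end{equation}
which tends to $\eps(\tau)$ along any maximizing sequence of potentials.

\section{A quantitative stochastic twist condition}\label{sec:twist}

In this section $\psi\in C(\Ob)$ is arbitrary, and we write $J=J_\psi$ and $\cE=\cE_\psi$. We show that two stopping times with small defects are close, with constants that do not depend on $\psi$.

\begin{lemma}\label{lem:twist}
Let $\alpha\le\beta\le\tau_O$ be stopping times. On $\{\alpha>0\}$,
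\[
\big|\E[\hat Z_\alpha-\hat Z_\beta\,|\,\F_\alpha]\big|\ \ge\ \frac{d-1}2\,\E[\beta-\alpha\,|\,\F_\alpha].
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the hyperplane $Z_\alpha^\perp$. As $|Z_\beta|\le1$,
\[
\hat Z_\alpha\cdot(\hat Z_\alpha-\hat Z_\beta)=1-\hat Z_\alpha\cdot\hat Z_\beta
\ge\tfrac12\big(1-(\hat Z_\alpha\cdot\hat Z_\beta)^2\big)=\tfrac12|\Pi\hat Z_\beta|^2\ge\tfrac12|\Pi(B_\beta-B_\alpha)|^2 .
\]
Since $\Pi$ is $\F_\alpha$-measurable and has rank $d-1$, the last term has conditional expectation $\frac{d-1}2\E[\beta-\alpha|\F_\alpha]$.
\end{proof}

For $h>0$, put $m_h(z)=\min(1,h/|z|)$ and
\[
\Delta_hJ(x,y)=\sum_{i=1}^d\big[J(x+he_i,y)+J(x-he_i,y)-2J(x,y)\big].
\]
If $|v|=h$ and $z\neq0$, then
\begin{equation}\label{eq:taylor}
|z-v|\le|z|-v\cdot\hat z+2h\,m_h(z).
\end{equation}
Indeed, $|z-v|-|z|+v\cdot\hat z$ is at most $2h$, and it is at most $h^2/(2|z|)$ because $2|z||z-v|\le|z|^2+|z-v|^2$.

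\begin{proposition}\label{prop:key}
Let $\tau,\sigma\le\tau_O$ and $T>0$ be stopping times, and let $A=\{T\le\tau\wedge\sigma\}$. For every $h>0$,
\begin{equation}\label{eq:key}
\begin{split}
\frac{d-1}2\,\E\big[|\tau-\sigma|;A\big]\le\ &\frac dh\big(\cE(\tau)+\cE(\sigma)\big)+\frac1h\,\E\big[\Delta_hJ(X,B_T);A\big]\\
&+2d\,\E\big[m_h(Z_\tau)+m_h(Z_\sigma);A\big].
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha=\tau\wedge\sigma$ and $\beta=\tau\vee\sigma$, so that $A\in\F_{T\wedge\alpha}$. By superharmonicity, $\cE(\tau)\ge\E[J(X,B_{T\wedge\tau})-N_\tau]$, and this integrand has nonnegative conditional expectation given $\F_{T\wedge\tau}$. Therefore
\begin{equation}\label{eq:local}
\E\big[J(X,B_T)-N_\tau;A\big]\le\cE(\tau),
\end{equation}
and likewise for $\sigma$.

Let $W=\E[(\hat Z_\alpha-\hat Z_\beta)\mathbf 1_A|\F_\alpha]$. Fix $i$ and put $v=he_i$. Define
\[
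(\tau_+,\tau_-)=\begin{cases}(\alpha,\beta)&\text{if }e_i\cdot W\ge0,\\(\beta,\alpha)&\text{otherwise.}\end{cases}
\]
These are stopping times, since $W$ is $\F_\alpha$-measurable. On every path $\{\tau_+,\tau_-\}=\{\tau,\sigma\}$, and
\[
v\cdot\E\big[\hat Z_{\tau_+}-\hat Z_{\tau_-};A\big]=h\,\E|e_i\cdot W| .
\]
On $A$ we have $\tau_\pm\ge T$. Hence, by superharmonicity and \eqref{eq:taylor},
\[
J(X\pm v,B_T)\ge\E\big[\psi(B_{\tau_\pm})-|Z_{\tau_\pm}\mp v|\ \big|\,\F_T\big]
\ge\E\big[N_{\tau_\pm}\pm v\cdot\hat Z_{\tau_\pm}-2h\,m_h(Z_{\tau_\pm})\,\big|\,\F_T\big]
\]
on $A$. Add these two inequalities, subtract $2J(X,B_T)$, integrate over $A$ and use \eqref{eq:local}. This gives
\begin{align*}
h\,\E|e_i\cdot W|\le\ &\cE(\tau)+\cE(\sigma)+2h\,\E\big[m_h(Z_\tau)+m_h(Z_\sigma);A\big]\\
&+\E\big[J(X+v,B_T)+J(X-v,B_T)-2J(X,B_T);A\big].
\end{align*}
Now sum over $i$, and note that $\sum_i\E|e_i\cdot W|\ge\E|W|\ge\frac{d-1}2\E[\beta-\alpha;A]$ by Lemma \ref{lem:twist}.
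\end{proof}

To estimate the second differences we choose $T$ so that $B_T$ has a smooth conditional density. Fix a smooth radial probability density $\theta$ supported in $\{\frac12<|z|<1\}$, and let $\theta_r(z)=r^{-d}\theta(z/r)$. Let $S$ be an independent, $\F_0$-measurable random variable distributed as $|z|$ under $\theta$. For a positive function $r$, the position $Z_T$ at the time $T=T_{r(X)S}$ has conditional density $\theta_{r(X)}$ given $X$.

If $a$ is an integrable function on $\R^d\times\Ob$ with bounded support, a summation by parts in $x$ and the Lipschitz bound on $J$ give
\begin{equation}\label{eq:parts}
\Big|\iint a\,\Delta_hJ\,dx\,dy\Big|\le h\sum_{i=1}^d\iint|a(x+he_i,y)-a(x,y)|\,dx\,dy .
\end{equation}

By a {\em modulus} we mean a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies
\begin{equation}\label{eq:concave}
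\omega(r)\min(1,h/r)\le\omega(h)\qquad(r,h>0).
\end{equation}

\begin{proposition}\label{prop:cont}
Suppose that $X$ has a density $k$ that vanishes outside $O$ and has modulus of continuity $\omega$ on $\R^d$. Let $\tau,\sigma\le\tau_O$ satisfy $k(B_\tau)=k(B_\sigma)=0$ almost surely. Then, for all $h>0$,
\[
\E|\tau-\sigma|\le C\Big(\frac{\cE(\tau)+\cE(\sigma)}h+\omega(h)\Big).
\]
\end{proposition}

\begin{proof}
Let $\ell(x)$ be the distance from $x$ to $\{k=0\}$. This function is $1$-Lipschitz, and $k\le\omega(\ell)$. Take $T=T_{\ell(X)S}$. Since $|Z_\tau|,|Z_\sigma|\ge\ell(X)$, the event $A$ has full measure. By \eqref{eq:concave}, the last term of \eqref{eq:key} is at most
\[
4d\int_Ok\,\min(1,h/\ell)\,dx\le C\omega(h).
\]

The pair $(X,B_T)$ has density $a(x,y)=k(x)\theta_{\ell(x)}(y-x)$, understood as $0$ where $k(x)=0$. We claim that
\[
\int|a(x+v,y)-a(x,y)|\,dy\le C\omega(h)\qquad\text{when }|v|=h.
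\]
If $\ell(x)\le2h$, the integral is at most $k(x)+k(x+v)\le\omega(2h)+\omega(3h)\le5\omega(h)$. If $\ell(x)>2h$, the kernels $\theta_{\ell(x)}(\cdot-x)$ and $\theta_{\ell(x+v)}(\cdot-x-v)$ have centers and radii differing by at most $h$, so their $L^1$ distance is at most $Ch/\ell(x)$. The integral is then at most $\omega(h)+Ck(x)h/\ell(x)\le C\omega(h)$. This proves the claim.

The integral vanishes unless $x\in O\cup(O-v)$. So \eqref{eq:parts} bounds the middle term of \eqref{eq:key} by $C\omega(h)$.
\end{proof}

For $0<h\le\delta\le1$, put
\[
\gamma(h,\delta)=\frac h\delta\quad\text{if }d\ge3,\qquad\qquad \gamma(h,\delta)=\frac{\log(e/\delta)}{\log(e/h)}\quad\text{if }d=2 .
\]
In both cases $\gamma(h,\delta)\ge h/\delta$.

\begin{proposition}\label{prop:bdd}
Suppose that $X$ has a density bounded by $\Lambda$. For all $\tau,\sigma\le\tau_O$ and $0<h\le\delta\le1$,
\[
\E\big[|\tau-\sigma|;\ \tau\wedge\sigma\ge T_\delta\big]\le C\Big(\frac{\cE(\tau)+\cE(\sigma)}h+\Lambda\gamma(h,\delta)\Big).
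\]
\end{proposition}

\begin{proof}
Write $\gamma=\gamma(h,\delta)$. Let $y\in\Ob$ and $\delta/2\le|x-y|\le\delta$. Then
\begin{equation}\label{eq:return}
\E\,m_h(B^y_\xi-x)\le C\gamma\qquad\text{for all }\xi\le\tau_O .
\end{equation}
Indeed, on $\{|z|\le2\}$ the function $m_h$ has the nonnegative superharmonic majorant $h/|z|$ if $d\ge3$, and $\log(2e/|z|)/\log(2e/h)$ if $d=2$. Use the optimal stopping time for $J(x,y)$ as a competitor for $J(x\pm he_i,y)$. By \eqref{eq:taylor} and \eqref{eq:return}, there is a dimensional constant $C_1$ such that $\Delta_hJ(x,y)+C_1h\gamma\ge0$ for all such $(x,y)$.

Take $T=T_{\delta S}$, so that $A\supset\{\tau\wedge\sigma\ge T_\delta\}$. The law of $(X,B_T)$ on $A$ has density at most $a(x,y)=\Lambda\mathbf 1_{\Ob}(y)\theta_\delta(y-x)$. Therefore, by \eqref{eq:parts},
\[
\E\big[\Delta_hJ(X,B_T);A\big]\le\iint a\,(\Delta_hJ+C_1h\gamma)\,dx\,dy\le C\Lambda h\Big(\frac h\delta+\gamma\Big)\le C\Lambda h\gamma .
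\]
Conditioning on $\F_T$ and using \eqref{eq:return}, we bound the last term of \eqref{eq:key} by $C\gamma\PP(A)\le C\Lambda\gamma$.
\end{proof}

\section{The common mass and the barrier}\label{sec:barrier}

We need the description of the optimizer from \cite[Theorem 7.2]{GKP} for a larger class of marginals. It follows from Proposition \ref{prop:bdd}.

\begin{theorem}\label{thm:barrier}
Suppose that $\mu^+$ is absolutely continuous. There is a Borel set $R\subset\Ob\times\Ob$, with hitting time $\eta$ as in \eqref{eq:eta}, such that an embedding $\tau$ is optimal if and only if it keeps the common mass at rest and equals $\eta$ on $\{\tau>0\}$. When $X\sim\mu^+$, we have $\eta\in\T(\mu^+,\nu^+)$ and $(X,B_\eta)\in R$ almost surely.
\end{theorem}

That optimal embeddings keep the common mass at rest was shown in \cite{GKL} and \cite[Lemma 7.3]{GKP}. Our estimates require a quantitative version, which rests on the following strict triangle inequality.

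\begin{lemma}\label{lem:triangle}
For $x,y\in\Ob$ and $\xi\le\tau_O$,
\[
\E\big[|x-y|+|y-B^y_\xi|-|x-B^y_\xi|\big]\ge|x-y|\,\E\xi .
\]
\end{lemma}

\begin{proof}
Put $w=y-x$ and $z=B^y_\xi-y$. The vectors $w$, $z$ and $w+z$ have length at most one, and $(|w|+|z|)^2-|w+z|^2=2(|w||z|-w\cdot z)$. Hence $|w|+|z|-|w+z|\ge\frac23(|w||z|-w\cdot z)$. Now use $\E z=0$ and $\E|z|\ge\E|z|^2=d\,\E\xi$.
\end{proof}

\begin{lemma}\label{lem:chain}
For every $\tau\in\T(\mu,\nu)$ there is $\tilde\tau\in\T(\mu^+,\nu^+)$, defined on another space, such that $\E\tilde\tau=\E\tau$ and
\[
\dd(\tau,\tilde\tau)\le\E|Z_\tau|-\E|Z_{\tilde\tau}| .
\]
Moreover $\cP(\mu,\nu)=\cP(\mu^+,\nu^+)$, and every optimal embedding keeps the common mass at rest.
\end{lemma}

\begin{proof}
Let $Q_x$ be the conditional law of the path stopped at $\tau$ given $X=x$, and let $P(x,dy)$ be the law of its endpoint. Thus $\mu P=\nu$. Let $q$, with values in $[0,1]$, be a density of $\mu\wedge\nu$ with respect to $\nu$.

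Start from $X_0\sim\mu^+$. From $X_n$, run a fresh path of law $Q_{X_n}$, which we call a leg. Denote its duration by $t_n$ and its endpoint by $X_{n+1}$. Then start another leg with probability $q(X_{n+1})$, and finish otherwise. Let $M$ be the number of legs and $\lambda_n$ the law of $X_n$ on $\{M>n\}$. We have
\[
\lambda_0=\mu^+,\qquad\lambda_{n+1}=q\cdot(\lambda_nP).
\]
Since $\mu^++q\cdot(\mu P)=\mu$, induction on the partial sums gives $\lambda:=\sum_n\lambda_n\le\mu$. In particular $\E M\le1$. The law of $X_M$ is $(1-q)\cdot(\lambda P)\le(1-q)\nu=\nu^+$, and equality holds because the masses agree.

It follows that $\lambda P=\nu^++\lambda-\mu^+$, and so $(\mu-\lambda)P=\mu-\lambda$. Integrating $|y|^2$ shows that the duration is zero under $Q_x$ for $(\mu-\lambda)$-almost every $x$. Consequently,
\begin{equation}\label{eq:legs}
\E\sum_{n<M}H(\text{leg }n)=\int Q_x(H)\,\lambda(dx)=\int Q_x(H)\,\mu(dx)
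\end{equation}
for every nonnegative functional $H$ that vanishes on paths of duration zero.

By the strong Markov property, the concatenation of the legs is a Brownian motion stopped at the randomized stopping time $\tilde\tau=\sum_{n<M}t_n$. By \eqref{eq:legs}, $\E\tilde\tau=\E\tau$, so $\tilde\tau\in\T(\mu^+,\nu^+)$. Apply \eqref{eq:legs} to the integral in \eqref{eq:dist}. Passing from $\tau$ to $\tilde\tau$ replaces the first argument $X_n$ of $\varphi$ by $X_0$ along the $n$-th leg. Together with Lemma \ref{lem:triangle}, this gives
\begin{equation}\label{eq:chain}
\begin{split}
\dd(\tau,\tilde\tau)&\le\E\sum_{n<M}|X_n-X_0|\,t_n\\
&\le\E\sum_{n<M}\big(|X_n-X_0|+|X_{n+1}-X_n|-|X_{n+1}-X_0|\big)=\E|Z_\tau|-\E|Z_{\tilde\tau}| .
\end{split}
\end{equation}
In particular $\cP(\mu^+,\nu^+)\le\cP(\mu,\nu)$. The reverse inequality is obtained by adding the common mass at rest.

If $\tau$ is optimal, all terms in \eqref{eq:chain} vanish. Brownian motion does not return to its starting point, so at most one leg has positive duration. By \eqref{eq:legs}, $\PP(\tau>0)\le\mu^+(O)$. The law of $X$ on $\{\tau=0\}$ is dominated by $\mu\wedge\nu$ and has at least the same mass, so it equals $\mu\wedge\nu$.
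\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:barrier}]
By Lemma \ref{lem:chain} we may replace $(\mu,\nu)$ by $(\mu^+,\nu^+)$. These measures are mutually singular, so every embedding is then positive almost surely. Choose $\psi_n$ with values in $[-1,0]$ such that $D(\psi_n)\ge\cP(\mu,\nu)-2^{-n}$. On $\Ob\times\Ob$, put
\[
G_n(x,y)=J_{\psi_n}(x,y)-\psi_n(y)+|x-y|\in[0,2],\qquad R=\{G_n\to0\}.
\]
For any $\sigma\le\tau_O$,
\[
\cE_{\psi_n}(\sigma)=\E\big[J_{\psi_n}(X,X)-J_{\psi_n}(X,B_\sigma)\big]+\E\,G_n(X,B_\sigma),
\]
and the first term is nonnegative and nondecreasing in $\sigma$.

Let $\tau$ be optimal. Then $\cE_{\psi_n}(\tau)\le2^{-n}$ by \eqref{eq:defect}. Hence $\sum_nG_n(X,B_\tau)<\infty$ almost surely, so $(X,B_\tau)\in R$ and $\eta\le\tau$.

Suppose that $\PP(\eta<\tau)>0$. Apply the optional section theorem \cite{DeM} to the set $\{0<t<\tau,\ (X,B_t)\in R\}$, and take the minimum of the resulting time with $\tau$. We obtain a stopping time $0<\sigma\le\tau$ with $(X,B_\sigma)\in R$ and $\PP(\sigma<\tau)>0$. By dominated convergence,
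\[
\cE_{\psi_n}(\sigma)\le2^{-n}+\E\,G_n(X,B_\sigma)\to0.
\]
Let $k$ be the density of $\mu^+$, and apply Proposition \ref{prop:bdd} on the event $\{k(X)\le\Lambda\}$. Letting successively $n\to\infty$, $h\to0$, $\delta\to0$ and $\Lambda\to\infty$, we get $\sigma=\tau$, a contradiction.

Thus $\tau=\eta$. Since an optimizer exists, $\eta$ is itself an optimal embedding, which proves the converse.
\end{proof}

\section{Quantitative uniqueness of the Monge solution}\label{sec:main}

For a modulus $\omega$, consider the following condition on the marginals:
\begin{equation}\label{eq:H}\tag{$\mathbf H_\omega$}
\text{$\mu^+$ has a density $k$ with modulus of continuity $\omega$ on $\R^d$, and }\nu^+(\{k>0\})=0 .
\end{equation}
If $\mu$ and $\nu$ have continuous densities $f$ and $g$, it holds with $k=(f-g)^+$. It also holds if $\mu$ has a continuous density $f$ and $\nu$ is any measure not charging $\{f>0\}$. Put
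\[
\Omega(\eps)=\inf_{h>0}\Big\{\frac\eps h+\omega(h)\Big\}.
\]
Thus $\Omega(\eps)=2\sqrt{L\eps}$ for $\omega(h)=Lh$, and $\Omega(\eps)$ is of order $\eps^{s/(1+s)}$ for $\omega(h)=h^s$. Separating the cases $h\le1$ and $h\ge1$, and using $k\le\omega(1)$, we see that
\begin{equation}\label{eq:trivial}
\Omega(\eps)\ge\min\big(\eps,\omega(1)\big),\qquad \mu^+(O)\le\omega(1).
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. Let $\tau^*$ be the optimal embedding and $\eta$ the hitting time of Theorem \ref{thm:barrier}. Let $\tau\in\T(\mu,\nu)$.
\begin{enumerate}
\item If $\tau$ keeps the common mass at rest, then $\E\big[|\tau-\eta|;\,\tau>0\big]\le C\,\Omega(\eps(\tau))$.
\item In all cases, $\dd(\tau,\tau^*)\le C\,\Omega(\eps(\tau))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Restrict $\PP$ to $\{\tau>0\}\in\F_0$. Then $\tau$ and $\eta$ belong to $\T(\mu^+,\nu^+)$. By Lemma \ref{lem:chain}, their excesses are $\eps(\tau)$ and $0$. By \eqref{eq:H}, both stop in $\{k=0\}$. Apply Proposition \ref{prop:cont} along a maximizing sequence of potentials for $(\mu^+,\nu^+)$, use \eqref{eq:defect}, and take the infimum over $h$.

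(2) Let $\tilde\tau$ be given by Lemma \ref{lem:chain}. Its excess is at most $\eps(\tau)$, so part (1) gives
\[
\dd(\tilde\tau,\tau^*)\le\E|\tilde\tau-\eta|\le C\Omega(\eps(\tau)).
\]
Moreover $\dd(\tau,\tilde\tau)\le\eps(\tau)$, and also $\dd(\tau,\tilde\tau)\le\E\tau=\E\tilde\tau\le\mu^+(O)$. By \eqref{eq:trivial}, $\dd(\tau,\tilde\tau)\le\Omega(\eps(\tau))$.
\end{proof}

Proposition \ref{prop:cont} does not require the two stopping times to have the same target. It therefore also compares the solutions of different problems.

\begin{theorem}\label{thm:marginals}
Let $(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$ satisfy \eqref{eq:H}, with densities $k_j$, optimal embeddings $\tau_j^*$ and hitting times $\eta_j$. Let $m$ be the total variation norm of $(\mu_1-\nu_1)-(\mu_2-\nu_2)$. Then
\[
\int_O\E\big[|\eta_1-\eta_2|\ \big|\,B_0=x\big]\,(k_1\wedge k_2)(x)\,dx+\dd(\tau_1^*,\tau_2^*)\le C\,\Omega(m).
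\]
\end{theorem}

\begin{proof}
Let $D_j$ and $\cP_j$ be the dual functional and the value for $(\mu_j^+,\nu_j^+)$. We have $m=\|\mu_1^+-\mu_2^+\|+\|\nu_1^+-\nu_2^+\|$. By Lemma \ref{lem:bounded}, $|D_1(\psi)-D_2(\psi)|\le m$ whenever $-1\le\psi\le0$, and hence $|\cP_1-\cP_2|\le m$.

Let $\psi_n$ be a maximizing sequence of such potentials for $D_1$. With initial density $k_j$, the defect of $\eta_j$ is $\cP_j-D_j(\psi_n)$. This tends to $0$ for $j=1$, and is at most $2m+o(1)$ for $j=2$. Both defects can only decrease if the initial density is replaced by $k_1\wedge k_2$. This density has modulus $\omega$ and vanishes at $B_{\eta_1}$ and $B_{\eta_2}$. So Proposition \ref{prop:cont} bounds the integral by $C\Omega(m)$.

Finally, $\dd(\tau_1^*,\tau_2^*)$ exceeds the integral by at most $\|k_1-k_2\|_{L^1}\le\min(m,2\omega(1))\le2\Omega(m)$.
\end{proof}

We do not claim that the rate in Theorem \ref{thm:marginals} is optimal.

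\section{The case of arbitrary targets}\label{sec:rough}

We now drop the continuity of the source and all assumptions on the target other than $\mu\prec_{SH}\nu$.

\begin{theorem}\label{thm:rough}
Suppose that $\mu^+$ has a density bounded by $\Lambda\ge1$. Let $\tau,\tau^*\in\T(\mu,\nu)$ be defined on the same space, with $\tau^*$ optimal and $\eps(\tau)\le\eps$, where $0<\eps\le1$.
\begin{enumerate}
\item For $0<\delta\le1$,
\[
\E\big[|\tau-\tau^*|;\ \tau\wedge\tau^*\ge T_\delta\big]\le
\begin{cases}C\sqrt{\Lambda\eps/\delta}&\text{if }d\ge3,\\[3pt]
C\Lambda\log(e/\delta)/\log(e/\eps)&\text{if }d=2.\end{cases}
\]
\item Put $n=\log(1/\eps)$ if $d\ge3$, and $n=\log\log(1/\eps)$ if $d=2$. If $\eps$ is smaller than an absolute constant, then $\dd(\tau,\tau^*)\le C\Lambda\,(\log n)/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{prop:bdd} on $\{\tau^*>0\}$, where $X$ has law $\mu^+$, along a maximizing sequence of potentials for $(\mu,\nu)$. The left side is at most $C(\eps/h+\Lambda\gamma(h,\delta))$ for every $h\le\delta$. Take $h=\sqrt{\eps\delta/\Lambda}$ if $d\ge3$, and $h=\sqrt\eps$ if $d=2$. If this value exceeds $\delta$, the assertion is trivial, since the left side is at most $1$.

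(2) Fix $\varphi$ as in \eqref{eq:dist}, a potential $\psi\in C(\Ob)$, and numbers $0<s\le1$ and $0<r\le h\le\delta\le1$. Write $\Phi_t=\int_0^t\varphi(X,B_u)\,du$, and consider the perturbed value
\[
V(x)=\sup_{\xi\le\tau_O}\E\Big[\psi(B^x_\xi)-|x-B^x_\xi|+s\int_0^\xi\varphi(x,B^x_t)\,dt\Big]\ \ge\ J_\psi(x,x)\ \ge\ \psi(x).
\]
The data of this optimal stopping problem are continuous. So $V$ is continuous, and the supremum is attained at the first entry of $(x,B^x_t)$ into a closed set. Put
\[
I=\int V\,d(\mu-\nu)+\cP(\mu,\nu).
\]

{\em Lower bound for $I$.} As a competitor for $V(X)$, follow $\tau$ and then the optimal rule $\xi$ for $V(y)$ at $y=B_\tau$. Along the second part of the path, replacing $\varphi(y,\cdot)$ by $\varphi(X,\cdot)$ loses at most $s|X-y|\,\E\xi$. By Lemma \ref{lem:triangle}, merging the two distance costs gains at least $|X-y|\,\E\xi$. Hence $\E V(X)\ge\E[V(B_\tau)-|Z_\tau|+s\Phi_\tau]$, which gives
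\begin{equation}\label{eq:lower}
s\,\E\Phi_\tau\le I+\eps .
\end{equation}

{\em Upper bound for $I$.} Let $\sigma$ be the optimal rule for $V(X)$. Then
\[
I=\E[N_\sigma+s\Phi_\sigma]-\E\big[V(B_{\tau^*})-|Z_{\tau^*}|\big].
\]
Also $\cE_\psi(\sigma)\le s\,\E\Phi_\sigma\le s$, because $V(x)\ge J_\psi(x,x)$. Let $A=\{\tau^*<\sigma\wedge T_r\}\in\F_{\sigma\wedge\tau^*}$. On $A$ we have $|Z_{\tau^*}|\le r$, and we use the remainder of $\sigma$ as a competitor for $V(B_{\tau^*})$. This gives
\[
V(B_{\tau^*})-|Z_{\tau^*}|\ge\E\big[N_\sigma+s(\Phi_\sigma-\Phi_{\tau^*})\,\big|\,\F_{\tau^*}\big]-3r\qquad\text{on }A .
\]
Off $A$ we use $V(B_{\tau^*})-|Z_{\tau^*}|\ge N_{\tau^*}$. Therefore
\[
I\le3r+\E[N_\sigma-N_{\tau^*};A^c]+s\,\E\Phi_{\tau^*}+s\,\E\big[(\sigma-\tau^*)^+;\ \tau^*\ge T_r\big].
\]
Let $\sigma'$ be the stopping time equal to $\tau^*$ on $A$ and to $\sigma$ off $A$. The second term equals $\cE_\psi(\tau^*)-\cE_\psi(\sigma')$, so it is at most $\cE_\psi(\tau^*)$. In the last expectation, the event $\{\tau^*<T_\delta\}$ contributes at most $\PP(T_r\le\tau^*<T_\delta)$. The rest is bounded by Proposition \ref{prop:bdd}, applied to $\sigma$ and $\tau^*$ on $\{\tau^*>0\}$.

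Combine this with \eqref{eq:lower}, and let $\psi$ run through a maximizing sequence, so that $\cE_\psi(\tau^*)\to0$. We obtain an upper bound for $\E\Phi_\tau-\E\Phi_{\tau^*}$. As $\E\tau=\E\tau^*$, the opposite sign is covered by $1-\varphi$. Thus
\begin{equation}\label{eq:scales}
\dd(\tau,\tau^*)\le\frac{\eps+3r}s+C\Big(\frac sh+\Lambda\gamma(h,\delta)\Big)+\PP(T_r\le\tau^*<T_\delta).
\end{equation}

{\em Choice of scales.} Given $\delta\le1/e$, take $h=\delta/n$ if $d\ge3$ and $h=\delta^n$ if $d=2$. Take $s=h/n$ and $r=r(\delta)=h/n^2$. If $r\ge\eps$, the first two terms in \eqref{eq:scales} are at most $C\Lambda/n$.

Set $\delta_0=1/e$ and $\delta_{j+1}=r(\delta_j)$. Then $\log(1/\delta_j)=1+3j\log n$ if $d\ge3$, and $\log(1/\delta_j)\le n^{2j}$ if $d=2$. In both cases $\delta_j\ge\eps$ for $j\le n/(4\log n)$. The events $\{T_{\delta_{j+1}}\le\tau^*<T_{\delta_j}\}$ are disjoint. So one of those with $\delta_{j+1}\ge\eps$ has probability at most $C(\log n)/n$, and we take $\delta=\delta_j$.
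\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

We first show that no additional smoothness of the densities can improve on the square root.

\begin{theorem}\label{thm:everypair}
Let $\mu\prec_{SH}\nu$ be distinct and have continuous densities. There are $c>0$, depending on $\mu$ and $\nu$, and embeddings $\tau_s$ keeping the common mass at rest, such that $0<\eps(\tau_s)\to0$ as $s\downarrow0$ and
\[
\E\big[|\tau_s-\eta|;\,\tau_s>0\big]\ge\dd(\tau_s,\tau^*)\ge c\sqrt{\eps(\tau_s)} .
\]
\end{theorem}

\begin{proof}
It suffices to work with $(\mu^+,\nu^+)$, for which $\tau^*=\eta$. Choose a closed ball $K\subset\{k>0\}$ of radius $2r$, and let $Q$ be the concentric open ball of radius $r$. Let $T$ be the hitting time of $\partial K$ and $\varsigma$ the uniform probability on $\partial K$. On $\{X\in Q\}$ we have $T<\eta$, since $\nu^+(K)=0$. The density $k$ and the Poisson kernel of $K$ are bounded below for starting points in $Q$. So an independent thinning produces an event $A\in\F_T$ on which $(X,B_T)$ has law $c_0\mathbf 1_Q(x)\,dx\,\varsigma(dy)$, for some $c_0>0$.

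Put $R_x=\{y;\ (x,y)\in R\}$. Consider Brownian motion started from $\varsigma$ and stopped on hitting $R_x$. Let $\rho_x$ be its final law and $u_x$ its occupation measure. By Theorem \ref{thm:barrier} and the strong Markov property, $c_0\int_Q\rho_x\,dx\le\nu^+$. For the same reason, for almost every $x\in Q$ this motion stops no later than $\tau_O$, and
\begin{equation}\label{eq:harmonic}
\rho_x(R_x)=1,\qquad u_x(R_x)=0,\qquad \tfrac12\Delta u_x=\rho_x-\varsigma .
\end{equation}

Let $v\in C_c^\infty(Q;\R^d)$ be divergence free, with flow $\Gamma_s$. On $A$, let $\tau_s$ be the hitting time of $R_{\Gamma_s(X)}$ after $T$. Off $A$, let $\tau_s=\eta$. Since $\Gamma_s$ preserves Lebesgue measure on $Q$, we have $\tau_s\in\T(\mu^+,\nu^+)$, and
\[
\eps(\tau_s)=c_0\int_Q\int\big(|\Gamma_{-s}(x)-z|-|x-z|\big)\,\rho_x(dz)\,dx .
\]
Here $z$ stays at distance at least $r$ from $Q$, so this is a smooth function of $s\in\R$. It is nonnegative and vanishes at $0$. Hence $\eps(\tau_s)=O(s^2)$.

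Now let $\varphi(x,y)=a(x)b(y)$, with $a\in C^\infty_c(Q)$ and $b\in C(\Ob)$. An affine change of its values makes it admissible in \eqref{eq:dist}, and $\E\tau_s=\E\eta$. Writing $u_x(b)=\int b\,du_x$, we have
\[
\E\int_0^{\tau_s}\varphi(X,B_t)\,dt-\E\int_0^{\eta}\varphi(X,B_t)\,dt=-s\,c_0\int_Q(v\cdot\nabla a)(x)\,u_x(b)\,dx+O(s^2).
\]
If the last integral is nonzero for some $v,a,b$, then $\dd(\tau_s,\eta)\ge cs$ for small $s>0$. In that case $\eps(\tau_s)>0$ by uniqueness, and the theorem follows.

Suppose that the integral always vanishes. Given $a$ and $i$, choose $j\neq i$ and $\zeta\in C_c^\infty(Q)$ equal to $1$ near the support of $a$. The field $v=\partial_j(x_j\zeta)e_i-\partial_i(x_j\zeta)e_j$ is divergence free and equals $e_i$ on that support. Hence $x\mapsto u_x(b)$ has zero distributional gradient in $Q$. Letting $b$ range over a countable dense set, we find measures $u$ and $\rho$ with $u_x=u$ and $\rho_x=\rho$ for almost every $x\in Q$.

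Then $c_0|Q|\rho\le\nu^+$, so $\rho$ has a bounded density and $\rho(K)=0$. Outside $K$ we have $\frac12\Delta u=\rho$. Thus $u$ has a density in $W^{2,2}_{\rm loc}$ there, and $\Delta u=0$ almost everywhere on $\{u=0\}\setminus K$. This shows that $\rho\ll u$, which contradicts \eqref{eq:harmonic}.
\end{proof}

The next result concerns the dependence on $\omega$ and on $\delta$. The targets in these examples have a singular part.

\begin{theorem}\label{thm:examples}\leavevmode
\begin{enumerate}
\item For every modulus $\omega$ and all sufficiently small $\eps>0$, there are marginals satisfying \eqref{eq:H} and an embedding $\tau$ keeping the common mass at rest such that
\[
\eps(\tau)\le\eps\qquad\text{and}\qquad\E\big[|\tau-\eta|;\,\tau>0\big]\ge c\,\Omega(\eps).
\]
\item With $\Lambda$ a dimensional constant, the bound in Theorem \ref{thm:rough}(1) is attained up to a constant factor for all $\eps\le\delta\le1/16$ if $d=2$ or $3$, and for $\eps=\delta\le1/16$ in every dimension.
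\end{enumerate}
\end{theorem}

\begin{proof}
Both parts use one construction. Let $O'$ be the ball of radius $1/4$ about the origin, and let $\zeta$ be its exit time. Suppose that $|X|\le1/16$. Let $T\le T_{1/8}$ be a positive stopping time and $F\in\F_T$ an event on which $|Z_T|\le h$. Toss a fair coin at time $T$. Let $\tau_1=T$ if $F$ occurs and the coin shows heads, and $\tau_1=\zeta$ otherwise. Define $\tau_2$ in the same way with tails. The two times embed the same measure, and we claim that
\begin{equation}\label{eq:coin}
|\tau_1-\tau_2|=(\zeta-T)\mathbf 1_F,\qquad \E[\zeta-T|\F_T]\ge c,\qquad \eps(\tau_j)\le h\,\PP(F).
\end{equation}
The first assertion is clear, and the second holds because $|B_T|\le3/16$. For the third, put $U(x)=\E|x-B^x_\zeta|$. The target is supported in the closure of $O'$, so each of its embeddings $\tau$ satisfies $\tau\le\zeta$ and
\[
\E|Z_\tau|+\E U(B_\tau)-\E U(X)=\E\big[|Z_\tau|+|B_\zeta-B_\tau|-|Z_\zeta|\big].
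\]
The terms involving $U$ depend only on the marginals. The integrand on the right lies between $0$ and $2|Z_\tau|\mathbf 1_{\{\tau<\zeta\}}$. This proves the claim.

(1) Choose $h$ with $h\omega(h)=\eps$, so that $\Omega(\eps)\le2\omega(h)$. Let $X$ have density
\[
k(x)=\frac{\omega(h)}h\sum_{z\in h\mathbb Z^d,\ |z|\le1/32}\Big(\frac h8-|x-z|\Big)^+ .
\]
This function is bounded by $\omega(h)$ and has Lipschitz constant $\omega(h)/h$, so it has modulus $\omega$. For small $h$ its mass lies between $c\,\omega(h)$ and $\omega(h)$. Take $T=T_{h/2}$, and let $F$ be the whole space. The point $B_T$ is at distance at least $3h/8$ from $h\mathbb Z^d$, so the target does not charge $\{k>0\}$. Adding a common mass at rest, we obtain probability measures satisfying \eqref{eq:H}. By \eqref{eq:coin}, both $\tau_j$ have excess at most $\eps$, and $\E|\tau_1-\tau_2|\ge c\,\omega(h)$. One of them is therefore at distance at least $c\,\omega(h)/2$ from $\eta$.

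(2) Let $X$ have a fixed smooth density, and let $h\le\delta\le1/16$. Take
\[
T=\inf\big\{t\ge T_\delta;\ |Z_t|\in\{h,1/8\}\big\},\qquad F=\{|Z_T|=h\}.
\]
The probability $p=\PP(F|\F_{T_\delta})$ is deterministic. It equals $\log(8\delta)/\log(8h)$ if $d=2$, and lies between $\frac12(h/\delta)^{d-2}$ and $(h/\delta)^{d-2}$ if $d\ge3$. At least half of the target lies on $\partial O'$, so $\PP(\tau^*\ge T_\delta)\ge\frac12$. By \eqref{eq:coin} and the triangle inequality, one of the $\tau_j$ satisfies
\[
\E\big[|\tau_j-\tau^*|;\ \tau_j\wedge\tau^*\ge T_\delta\big]\ge cp,\qquad\eps(\tau_j)\le hp .
\]
Take $h=\eps$ if $d=2$, $h=\sqrt{\eps\delta}$ if $d=3$, and $h=\delta$ if $\eps=\delta$.
\end{proof}

\begin{remark}\normalfont
The pathwise estimate of Theorem \ref{thm:main}(1) does not extend to embeddings that move the common mass, which is why part (2) of that theorem uses $\dd$. Indeed, let $h=\delta\to0$ in the last construction. Then \eqref{eq:H} holds with a fixed Lipschitz modulus, $\eps(\tau_1)\to0$, and the mass of $\mu\wedge\nu$ tends to $\frac12$. The coin is independent of $\F_0$, so $\E[\tau_1|\F_0]\ge c$. Hence $\E|\tau_1-\tau^*|\ge c\,\PP(\tau^*=0)$ stays bounded away from zero for every optimal $\tau^*$ on the same filtered space.
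\end{remark}

\end{document}
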